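\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BB}{{\bf B}}
\newcommand{\state}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Duality versus gauge symmetry: a no-go theorem and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine which gauge theories are classically dual to the
nonabelian self-dual model (NASD) in $2+1$ dimensions. We prove that no local
Yang-Mills invariant completion of Maxwell-Chern-Simons theory is dual to NASD,
whatever higher-derivative terms it contains. This result is exact and allows
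the duality map to be nonlocal. We then classify, to all orders in the fields
and with no bound on derivatives, the local Poincar\'e invariant interactions of
$n$ Maxwell-Chern-Simons fields of equal mass, allowing any deformation of the
gauge transformations. Such a theory has a local dual without gauge symmetry if
and only if its field strength is neutral at first order. This gives the
complete list of gauge invariant duals of NASD among these theories.
\end{abstract}

\maketitle

The subject of this paper is the set of gauge theories that are dual to the
nonabelian version (NASD) of the self-dual model of \cite{TPvN}. The abelian
model is equivalent to Maxwell-Chern-Simons (MCS) theory \cite{DJ}, so the
obvious candidate is the Yang-Mills-Chern-Simons (YMCS) theory of \cite{DJT}.
Rodrigues and Wotzasek \cite{RW} argued that this candidate fails. They proposed
a gauge variant dual and concluded that duality and gauge symmetry exclude each
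other. Their argument concerns the counterterms of one embedding algorithm, and
leaves other actions and other maps open. We shall prove a no-go theorem for all
local Yang-Mills invariant completions of MCS theory, and then find the exact
condition under which the two symmetries coexist.

The problem comes from bosonization. At large fermion mass the abelian Thirring
model reduces to the self-dual model, and hence to MCS theory \cite{FS}. With
nonabelian currents the same steps give NASD, but the passage to YMCS was
obtained only in a weak coupling limit \cite{BFMS,BBG}. Equivalence at all
couplings was claimed in \cite{IW,BC}; the computation in \cite{BC} matches the
actions through cubic order, with nonlocal terms left beyond it.

Several related constructions are known. Nonlinear vector dualities were studied
in \cite{KLRvN,AINRW}. Gauge invariant formulations of NASD of Freedman-Townsend
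type appear in \cite{McK,ALR,Kh}, so a no-go theorem needs a hypothesis on the
form of the gauge symmetry. Anco \cite{Anco} combined Yang-Mills and
Freedman-Townsend couplings, with and without a Chern-Simons (CS) term. The
``third way'' theories of \cite{AST} give further interactions of the same free
fields. The splitting of MCS theory into a self-dual field and a decoupled CS
field is central to \cite{Arm}, and supersymmetric and nonabelian versions of
this duality are given in \cite{Super}.

These works construct particular models or test particular maps. Here we treat
whole classes of both. Theorem 1 excludes the Yang-Mills invariant actions
without perturbation theory and without assuming the map to be local or
continuous. Theorem 2 gives a normal form for every local interaction of MCS
fields, and with it a necessary and sufficient condition for duality. As far as
we know both theorems are new. The second uses the deformation method of
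Barnich and Henneaux \cite{BH}, who classified the interactions of pure CS
fields.

Let us fix the notation and explain the two ideas. The signature is $(+,-,-)$,
so that $**=1$, and wedge products are understood. For a Lie algebra with a
positive invariant product $\la\,,\ra$ we write
\be
F(A)=dA+\tfrac12[A,A],\qquad
CS[A]=\int\tfrac12\la A,dA\ra+\tfrac16\la A,[A,A]\ra .
\ee
Let $G$ be a compact connected simple group, with Lie algebra $\g$ of dimension
$n$. For $m>0$ the NASD action and its Euler kernel are
\be\label{sd}
S_{SD}[f]=CS_\g[f]+\frac m2\int\la f,*f\ra,\qquad
K(f)=m*f+df+\tfrac12[f,f].
\ee
Up to normalization this is the bosonized Thirring action of \cite{BFMS,RW}.
The group $G$ is a global symmetry, and the energy-momentum tensor is
\be\label{T}
T_{\mu\nu}=m\big(\la f_\mu,f_\nu\ra-\tfrac12\eta_{\mu\nu}\la f_\rho,f^\rho\ra\big).
\ee
The free gauge theory is
\be\label{mcs}
S_{MCS}[A]=-\int\frac1{2m}\la dA,*dA\ra+\frac12\la A,dA\ra .
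\ee
The first idea is that any duality, however nonlocal, must match solutions that
have the same spacetime symmetry. The second is that the charge of the massive
field under the gauge group survives every local redefinition.

The two candidates discussed in \cite{RW} illustrate what can go wrong. The dual
proposed there is ${}^*S=S_{SD}-\frac1{2m}\int\la K,*K\ra$. Since
$\delta K=m*\delta f+D_f\delta f$, with $D_f=d+[f,\ ]$, its field equation is
$D_f*K=0$. This follows from $K=0$ but does not imply it. For any fixed $e\in\g$
and any function $\theta$, the field $f=e\,d\theta$ has $*K=mf$ and $D_f*K=0$.
So ${}^*S$ has extra solutions containing an arbitrary function, and its
dynamics differs from that of NASD.

The other candidate is YMCS, for a Lie algebra $\h$. Write its action in first
order form as $-CS_\h[A]+\int\la f,F(A)\ra+\frac m2\la f,*f\ra$ and put $A=B+f$.
The result is
\be\label{ymcs}
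-CS_\h[B]+\int\frac m2\la f,*f\ra+\frac12\la f,D_Bf\ra+\frac13\la f,[f,f]_\h\ra .
\ee
For $[\,,]_\h=\frac12[\,,]_\g$ this is NASD with its global symmetry gauged by
the CS field $B$, which explains the agreement found in \cite{BC}. We shall see
that the coupling to $B$ cannot be removed.

To state the first result, call a theory {\it of Yang-Mills type} if its action
is
\be\label{ym}
S=\kappa\,CS[A]+\int L(F,DF,\dots,\phi,D\phi,\dots)\,d^3x,\qquad\kappa\neq0 .
\ee
Here $A$ is a connection of a compact connected group $H$, and the CS term is
built with a positive product. The $\phi$ are bosonic tensor fields in linear
representations of $H$. The function $L$ is any smooth, gauge invariant Lorentz
scalar depending on finitely many covariant derivatives. Solutions are smooth on
all of Minkowski space, with no fall-off condition, and a {\it class} is a
solution modulo gauge transformations.

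A duality could identify classes with NASD solutions, as in the abelian case. It
could also identify them with $G$-orbits of NASD solutions, so that the global
symmetry becomes a gauge symmetry. We exclude both.

\state{Theorem 1.}{\it
(a) Consider a theory of Yang-Mills type with $H$ simple and no matter, whose
quadratic part is a nonzero multiple of an MCS action of nonzero mass. There is
no injective map from its classes to NASD solutions that commutes with spatial
translations and rotations.

(b) Consider any theory of Yang-Mills type. There is no map from NASD solutions
to its classes that commutes with translations, is constant on $G$-orbits and
preserves the energy-momentum tensor.

(c) For YMCS there is no injective map from $G$-orbits of NASD solutions to
classes that commutes with translations, even if energy and momentum are not
required to be preserved.}
\medskip

We need one fact about the gauge field equation. Vary (\ref{ym}) using
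$\delta F=D\delta A$ and $\delta(D_\mu X)=D_\mu\delta X+\delta A_\mu X$, and
integrate by parts. With $\tilde F=*F$, the Euler-Lagrange expression is
\be\label{el}
E^\mu=\kappa\tilde F^\mu+D_\nu X^{\nu\mu}+J^\mu .
\ee
Here $X^{\nu\mu}$ is antisymmetric and covariant. For $z\in\h$, the number
$\la z,J^\mu\ra$ is a sum of terms $Y\cdot zX'$, where $X'$ is $F$, $\phi$ or one
of their covariant derivatives. It therefore vanishes if $Dz=0$ and $z\phi=0$.

\state{Lemma 1.}{\it In a theory of Yang-Mills type, a solution that is gauge
equivalent to all its translates is gauge equivalent to a constant one, and has
$T_{\mu\nu}$ proportional to $\eta_{\mu\nu}$.}

\pf{Proof.} We use the standard description of symmetric gauge fields \cite{FM}.
Consider the automorphisms of the bundle $\mathbb R^3\times H$ that cover
translations and preserve $(A,\phi)$. They form a closed group of isometries of
the Riemannian Kaluza-Klein metric defined by $A$. By the Myers-Steenrod theorem
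this is a Lie group with countably many components. It maps onto the
translations, hence so does its Lie algebra. Thus there are $\h$-valued functions
$\lambda_\mu$ with $\partial_\mu A_\nu=D_\nu\lambda_\mu$ and
$\partial_\mu\phi=-\lambda_\mu\phi$. For $W_\mu=A_\mu-\lambda_\mu$ this gives
\be\label{W}
D_\mu W_\nu=F_{\mu\nu},\qquad D_\mu X=W_\mu X,
\ee
where $X$ is any covariant local function of the fields.

Let $\z$ be the space of $\h$-valued functions $z$ with $Dz=0$ and $z\phi=0$.
Such a $z$ annihilates $F$, $\phi$ and their covariant derivatives, and hence
every covariant $X$. From (\ref{W}) we get $[z,W_\mu]\in\z$, and also
\[
\la z,D_\nu X^{\nu\mu}\ra=\la z,[W_\nu,X^{\nu\mu}]\ra
=\la[X^{\nu\mu},z],W_\nu\ra=0 .
\]
The field equation (\ref{el}) then gives $\la z,F\ra=0$, because $\kappa\ne0$.
So $\la z,W_\mu\ra$ is constant. Subtracting elements of $\z$ from the $W_\mu$
preserves (\ref{W}), and we may assume $W_\mu\perp\z$.

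Now put $\Phi_{\mu\nu}=F_{\mu\nu}-[W_\mu,W_\nu]$. By (\ref{W}) and the Bianchi
identity,
\[
D_\rho\Phi_{\mu\nu}=D_\rho F_{\mu\nu}+D_\nu F_{\rho\mu}+D_\mu F_{\nu\rho}=0 .
\]
Moreover $D_\mu D_\nu\phi=W_\mu W_\nu\phi$, so $\Phi_{\mu\nu}\phi=0$. Hence
$\Phi_{\mu\nu}\in\z$. On the other hand
$\la z,\Phi_{\mu\nu}\ra=-\la[z,W_\mu],W_\nu\ra=0$ for all $z\in\z$. Positivity
gives $\Phi=0$. The curvature of $A-W$ is $-\Phi$, so there is a gauge in which
$A=W$. In this gauge (\ref{W}) says that $A$ and $\phi$ are constant.

The last step is a scaling argument. Let $\ell(A,\phi,g)$ be the full Lagrangian
density evaluated on constant fields and a constant metric. On such
configurations the variational derivatives are the partial derivatives of $\ell$.
Under linear changes of coordinates $\ell$ is a scalar density. At a solution
$\partial\ell/\partial A$ and $\partial\ell/\partial\phi$ vanish, so this
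covariance reduces to
$2g_{\mu\rho}\,\partial\ell/\partial g_{\rho\nu}=\delta_\mu^\nu\,\ell$.
Therefore $T_{\mu\nu}\propto\eta_{\mu\nu}$. \done

\pf{Proof of Theorem 1.} With volume form $dt\,dx\,dy$ we have $*dt=dx\,dy$,
$*dx=dt\,dy$ and $*dy=-dt\,dx$. We begin with (b) and (c). Choose $e_i\in\g$ with
$[e_i,e_j]=\epsilon_{ijk}e_k$, put $u_i=\exp(\omega t\,{\rm ad}\,e_3)\,e_i$, and
take
\be\label{wave}
f=q\,e_3\,dt+r\,(u_1\,dx+u_2\,dy).
\ee
Then
\[
K(f)=(mq+r^2)\,e_3\,dx\,dy+r(\omega+q-m)\,(u_2\,dt\,dx-u_1\,dt\,dy).
\]
So (\ref{wave}) solves NASD for every $r$, with $q=-r^2/m$ and $\omega=m+r^2/m$.
Each translate of it lies in its $G$-orbit. A map as in (b) or (c) must therefore
send it to a translation invariant class.

For the null vector $k=(1,1,0)$, (\ref{T}) gives
$T_{\mu\nu}k^\mu k^\nu=m(q^2+r^2)|e_3|^2$. This is nonzero for $r\ne0$, whereas
it vanishes on the image by Lemma 1. This proves (b). In YMCS,
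$T_{\mu\nu}k^\mu k^\nu$ is a nonzero multiple of $|k^\mu\tilde F_\mu|^2$ for every
null $k$. By Lemma 1 the only translation invariant class is then $F=0$. The
waves (\ref{wave}) with different $r>0$ lie in different orbits, which proves (c).

For (a), let $\Gamma$ be the group generated by the spatial translations and the
rotation by $\pi$. A $\Gamma$-invariant NASD field has the form $f=f_t(t)\,dt$,
for which $K=m*f$. So NASD has exactly one $\Gamma$-invariant solution. The gauge
theory has the invariant class $A=0$, and it suffices to find a second one.

Let $e_1,e_2,e_3$ now span the $su(2)$ of a root of $\h$, with $e_3$ in the Cartan
subalgebra $\mathfrak t$, and take
\be\label{helix}
A=e_3\,a,\qquad
a=r\big(\cos(\omega t+\theta)\,dx-\sin(\omega t+\theta)\,dy\big).
\ee
The rotation by $\pi$ reverses $A$, and so does the gauge transformation
$w=\exp(\pi e_1)$. Hence the class of $A$ is $\Gamma$-invariant.

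We reduce the field equation to one scalar equation. The maximal torus fixes
$A$, so $E^\mu\in\mathfrak t$. For $z\in\mathfrak t$, (\ref{el}) gives
$\la z,E^0\ra=\kappa\la z,F_{xy}\ra+\partial_\nu\la z,X^{\nu0}\ra=0$, since
nothing depends on $x$ or $y$. The spatial components of $E$ are odd under $w$,
which acts on $\mathfrak t$ as the reflection in $e_3$. So they are proportional
to $e_3$.

The field (\ref{helix}) is also invariant under time translations combined with
rotations. Thus $E$ has constant components along $\partial A/\partial r$ and
$\partial A/\partial\theta$, and the Lagrangian density is a constant
$\ell(r,\omega)$ independent of $\theta$. Varying the action over one period
shows that the component along $\partial A/\partial\theta$ vanishes and that the
other is proportional to $\partial\ell/\partial r$.

Let $m'$ be the mass in the quadratic action. The function $\ell$ is smooth and
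even in $r$. Using $da=-\omega*a$ in (\ref{mcs}) we find
\[
\frac1r\frac{\partial\ell}{\partial r}=C\,\omega(\omega-m')+O(r^2),\qquad C\neq0 .
\]
The implicit function theorem gives a zero $\omega(r)$ near $m'$ for each small
$r\neq0$. This is an exact solution with $F\ne0$. \done

We come now to the classification, in which nothing is assumed about the form of
the gauge transformations. Add to (\ref{mcs}) an auxiliary term
$\frac m2\int\la\chi,*\chi\ra$, and make the invertible local substitution
$f=\chi-*dA/m$, $B=A-f$. The free action becomes
\be\label{free}
\int\tfrac12\la f,E_0f\ra-\tfrac12\la B,dB\ra,\qquad E_0=m*{}+d .
\ee
Let $S_2$ be its Batalin-Vilkovisky (BV) action, with ghosts $c^a$ and antifields
$f^*,B^*,c^*$, and let $s=(S_2,\ )$.

A {\it deformation} is a formal solution $S=S_2+S_3+\cdots$ of $(S,S)=0$. Each
$S_N$ has ghost number zero and degree $N$ in the fields and antifields. It is the
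integral of a Lorentz invariant polynomial in finitely many derivatives, with no
explicit dependence on the coordinates. The number of derivatives may grow freely
with $N$, and parity is not imposed. Theories of $A$ alone are the deformations in
which $\chi$ stays decoupled.

Two deformations are {\it equivalent} if they are related by successive canonical
transformations, generated by functionals of the same kind with ghost number $-1$
and increasing degree $N\ge3$. These include the local redefinitions of fields
and gauge parameters that reduce to the identity at linear order. They do not
include the series in $1/m$ of \cite{Lemes}, which has infinitely many derivatives
already at that order.

Put $Q=(S,\ )$. A {\it completion} of the field strength is a Lorentz covariant
local series $\hat f=f+O(2)$ of ghost number zero with $Q\hat f=0$. It is a gauge
invariant observable that reduces on the free shell to $-*dA/m$, the dual field
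of \cite{DJ}. We call the deformation {\it dual to NASD} if some completion obeys
the NASD equation on shell, that is, if $K(\hat f)$ is $Q$-exact.

\state{Theorem 2.}{\it
(a) Every deformation is equivalent to the BV action of
\be\label{normal}
-CS_\h[B]+\int\frac m2\la f,*f\ra+\frac12\la f,Df\ra+I(f,Df,D^2f,\dots),
\qquad D=d+B^a\rho_a .
\ee
Here $\h$ is $\mathbb R^n$ with a Lie bracket that leaves $\la\,,\ra$ invariant,
$\rho:\h\to so(n)$ is a representation, and $I$ is a Lorentz and $\rho$-invariant
series starting at cubic order. Conversely, every such action is a deformation.
The bracket and $\rho$ are invariants of the equivalence class.

(b) The field strength has a completion if and only if $\rho=0$. In that case
the theory is equivalent to a model of $f$ without gauge symmetry plus a
decoupled CS field.

(c) A deformation is dual to NASD if and only if it is equivalent to
$S_{SD}[f]-CS_\h[B]$ for some $\h$ as in (a).

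(d) Suppose a theory of $A$ alone has gauge transformations
$\delta A=d\epsilon+\epsilon^aR_aA+\cdots$, where the $R_a$ are linear
differential operators and the omitted terms contain derivatives of $\epsilon$ or
higher powers of $A$. Then $R_af=-\rho_af$ for all solutions of $E_0f=0$.}
\medskip

Thus the first order gauge transformation decides whether a dual without gauge
symmetry exists, and no further obstruction arises at any order. The Yang-Mills
transformation $\delta A=d\epsilon+[A,\epsilon]$ has $\rho={\rm ad}$. A nonabelian
theory with this symmetry therefore has no local dual of this kind at all,
whether NASD or any other model.

The proof rests on the cohomology of $s$. Let $\mathcal O$ be the algebra of
polynomials in $f$ and its derivatives, modulo $E_0f=0$ and its derivatives. Let
$\mathcal H^p$ be the Lorentz invariant cohomology of $d$ on $p$-forms with
coefficients in $\mathcal O$. Let $\Lambda(c)$ be the exterior algebra of the
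undifferentiated ghosts. Let $\pi$ be the map onto $\Lambda(c)\otimes\mathcal O$
that sets to zero the antifields, $B$ and all derivatives of $c$, and puts $f$ on
the free shell.

\state{Lemma 2.}{\it
(i) The map $\pi$ identifies the cohomology of $s$ on local functions with
$\Lambda(c)\otimes\mathcal O$.

(ii) On Lorentz invariant functionals of positive degree, the cohomology of $s$ at
ghost number $j$ is the part of positive degree of
$\bigoplus_k\Lambda^k(c)\otimes\mathcal H^{j+3-k}$. The class of a functional is
found by completing its density to a cocycle of $s+d$ and applying $\pi$.

(iii) $\mathcal H^0$ is spanned by $1$, $\mathcal H^1=0$, and $\mathcal H^2$ has
the basis $f^af^b$ with $a<b$.}

\pf{Proof.} We complexify. The Lorentz group acts completely reducibly, so taking
invariants or covariants commutes with cohomology. Write $p_\mu$ for
$\partial_\mu$ acting on one field.

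On linear expressions, $s$ acts up to signs by $c^*\mapsto dB^*$,
$B^*\mapsto dB$ and $B\mapsto dc$. This is the Koszul complex of $p_0,p_1,p_2$,
whose cohomology is spanned by the undifferentiated $c^a$. It also acts by
$f^*\mapsto E_0f$. The symbol of $*d$ has eigenvalues $0$ and $\pm\sqrt{-p^2}$, so
that of $*E_0$ has determinant $m(m^2+p^2)$ for each value of the internal index.
Hence this last map is injective. Call its cokernel $M$, so that
$\mathcal O={\rm Sym}\,M$. The K\"unneth formula now gives (i).

By the algebraic Poincar\'e lemma \cite{BBH}, $d$ is exact below the top form
degree on local forms of positive degree in the fields. So the cohomology of $s$
on functionals at ghost number $j$ equals that of $s+d$ on forms at total degree
$j+3$. The map $\pi$ commutes with $d$ if we put $dc=0$ in its target. By (i) and
the finite filtration by form degree, it induces an isomorphism on the cohomology
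of $s+d$. This gives (ii).

For (iii), note that $M$ is annihilated by $p^2+m^2$. On the smooth irreducible
quadric $\Sigma=\{p^2=-m^2\}$ the three eigenvalues above are distinct, so $M$ is
locally free of rank $n$ on $\Sigma$. Forms of degree $l$ in $f$ are the
permutation invariant part of the Koszul complex of the three functions
$P_\mu=p_{1\mu}+\dots+p_{l\mu}$ on $\Sigma^l$, with coefficients in
$M^{\otimes l}$.

We use the following fact (\cite{Eis}, Chapters 17 and 18). For a locally free
module on a smooth irreducible affine variety, Koszul cohomology vanishes in
degrees below the codimension of the common zero set $Z$ of the functions. It
vanishes entirely if $Z$ is empty.

For $l=0$ the only invariant form of degree at most two is $1$. For $l=1$ the set
$Z$ is empty, because $m\neq0$. For $l\geq2$ the differential of $P$ has image
$\sum_ip_i^\perp$. Its rank is three unless all $p_i=\pm p_1$, and this
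exceptional set has dimension two. For $l\ge3$ it follows that $\dim Z\le2l-3$.
So $Z$ has codimension at least three, and there is no cohomology in degree at
most two.

For $l=2$ we have $Z=\{p_2=-p_1\}\simeq\Sigma$, of codimension two, and $dP$ has
rank two along $Z$. Locally two of the $P_\mu$ generate the ideal of $Z$, and the
third is a combination of them. The cohomology therefore vanishes in degrees zero
and one. In degree two it is locally isomorphic to $M^{\otimes2}|_Z$, so it
consists of the sections of an equivariant bundle of rank $n^2$ on $Z$. The
complex Lorentz group is transitive on $Z$, so there are at most $n^2$
independent invariant sections.

Writing $f,f'$ for the two factors, the $n^2$ forms $f^af'^b$ are closed, because
$df=-m*f$ and $df'=-m*f'$. They are independent in cohomology, since their
integrals over space are independent nonzero pairings of wave packets: each is the
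symplectic form of the free model. They thus exhaust the invariant sections. The
permutation invariant combinations are those antisymmetric in $a,b$. \done

\pf{Proof of Theorem 2.} Choose the signs in $\BB=c+B+B^*+c^*$ so that
$(s+d)\BB=0$. For $\sigma\in so(n)$ let $\hat J(\sigma)$ be the cocycle of $s+d$
obtained by adding to $J(\sigma)=-\frac12\la f,\sigma f\ra$ a multiple of
$\la f^*,\sigma f\ra$.

(a) At cubic order the master equation is $sS_3=0$. By Lemma 2, after an
equivalence,
\be\label{S3}
S_3=\int-\tfrac16h_{abc}\BB^a\BB^b\BB^c+\BB^a\hat J(\rho_a)+I_3(f),
\ee
with $h_{abc}$ totally antisymmetric and $\rho_a\in so(n)$. An equivalence changes
$S_3$ only by an $s$-exact term, so $h$ and $\rho$ are invariants.

At quartic order $(S_3,S_3)$ must be $s$-exact. It is a sum, with nonzero
numerical coefficients, of
\be\label{obs}
\int h_{eab}h_{ecd}\,\BB^a\BB^b\BB^c\BB^d,\qquad
\int\BB^a\BB^b\hat J\big([\rho_a,\rho_b]-h_{abc}\rho_c\big),\qquad
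\int c^a\Big\la\rho_af,\frac{\delta I_3}{\delta f}\Big\ra .
\ee
The remaining contraction, $\hat J(\rho_a)\hat J(\rho_a)$, has form degree at least
four and vanishes. The three terms lie in the summands
$\Lambda^4\otimes\mathcal H^0$, $\Lambda^2\otimes\mathcal H^2$ and
$\Lambda^1\otimes\mathcal H^3$ of Lemma 2, so each class vanishes separately. The
first condition is the Jacobi identity for $h$. The second says that $\rho$ is a
representation. The third says that the class of $I_3$ in $\mathcal H^3$ is
annihilated by the $\rho_a$.

This class lies in a finite dimensional representation of $O(n)$. Its stabilizer
is compact and contains $\exp\rho(\h)$. Averaging $I_3$ over the stabilizer gives
a strictly $\rho$-invariant density in the same class. Replacing symmetrized
derivatives by symmetrized covariant derivatives changes it only at higher
degree. So $S$ agrees through degree three with the BV action of a theory
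(\ref{normal}). Any such theory is gauge invariant under
$\delta B=d\epsilon+[B,\epsilon]_\h$, $\delta f=-\epsilon^a\rho_af$, and its
standard BV action solves the master equation.

Suppose that $S$ agrees with such an action $S'$ below degree $N\geq4$, and write
$S-S'=\Delta_N+\Delta_{N+1}+\cdots$. Subtracting the two master equations gives
\be\label{ind}
s\Delta_N=0,\qquad s\Delta_{N+1}+(S_3,\Delta_N)=0 .
\ee
By Lemma 2, the classes of ghost number zero that involve $\BB$ are all cubic.
After an equivalence we therefore have $\Delta_N=\int I_N(f)$. The second equation
in (\ref{ind}) then says that $\int c^a\la\rho_af,\delta I_N/\delta f\ra$ is
$s$-exact, so the class of $I_N$ is $\rho$-invariant. We average and covariantize
as before, and add the result to $S'$. The two actions now agree through degree
$N$, which proves (a) by induction.

(b) Use the normal form. If $\hat f=f+X_2+\cdots$ is a completion, the quadratic
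part of $Q\hat f=0$ is $sX_2-c^a\rho_af=0$. Applying $\pi$ gives $\rho=0$.
Conversely, if $\rho=0$ then (\ref{normal}) splits as $S_I[f]-CS_\h[B]$, and $f$
itself is a completion.

(c) In $S_{SD}[f]-CS_\h[B]$ the completion $\hat f=f$ obeys the NASD equation. For
the converse, (b) gives the split form $S_I[f]-CS_\h[B]$, in which $Qf=0$. Suppose
that for some $k\ge2$
\[
\hat f=f+X_k+O(k+1),\qquad S_I=S_{SD}+\Delta_{k+1}+O(k+2).
\]
This holds trivially for $k=2$. We have $sX_k=0$. By Lemma 2(i), after subtracting
a $Q$-exact term from $\hat f$, we may take $X_k$ to depend on $f$ alone.

Both $K(\hat f)$ and $\delta S_I/\delta f$ are $Q$-exact, so their difference is
$QY$ for some $Y$ of ghost number $-1$. The difference starts at degree $k$. Since
$s$ has no cohomology on local functions of ghost number $-1$, the terms of $Y$ of
degree below $k$ can be removed one at a time by subtracting $Q$-exact terms. The
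degree $k$ part is then $s$-exact:
\be\label{key}
E_0X_k-\frac{\delta\Delta_{k+1}}{\delta f}\approx0,
\ee
where $\approx$ denotes equality on the free shell. Contracting with $f$ and
integrating by parts gives
\[
(k+1)\Delta_{k+1}\approx\int\la f,E_0X_k\ra=\int\la E_0f,X_k\ra\approx0 .
\]
So $\Delta_{k+1}$ is removed by a local redefinition of $f$ of degree $k$, which
preserves the split form but changes $X_k$.

For the new $X_k$, (\ref{key}) reads $E_0X_k\approx0$. This implies
$(P^2+m^2)X_k\approx0$. The module $M^{\otimes k}$ is locally free on the
irreducible variety $\Sigma^k$, and $P^2+m^2$ is not the zero function there when
$k\geq2$. Hence $X_k\approx0$, and $X_k$ is removed by subtracting a $Q$-exact term
from $\hat f$. The hypothesis now holds for $k+1$, which proves (c).

(d) An equivalence changes $(S_3,f)$ by an $s$-exact term, because $sf=0$. So
$\pi(S_3,f)$ is an invariant. In the normal form it equals $-c^a\rho_af$. In the
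original variables $f=\chi-*dA/m$ with $\chi$ inert, and $\pi A=f$. There it equals
$-c^a*d(R_af)/m$. On the free shell $*df=-mf$ and $d*f=0$, so the Lorentz covariant
operator $R_a$ acts on $f$ as a constant matrix. The last expression is therefore
$c^aR_af$. \done

The duals in Theorem 2(c) have a polynomial master action. Substituting $B=A-f$
gives
\be\label{master}
S_\h[A,f]=-CS_\h[A]+\int\la f,F_\h(A)\ra+\frac m2\la f,*f\ra
-\frac12\la f,[A,f]_\h\ra+\frac16\big\la f,[f,f]_\g+[f,f]_\h\big\ra ,
\ee
with the gauge symmetry
\be\label{gauge}
\delta A=d\epsilon+[A-f,\epsilon]_\h,\qquad\delta f=0 .
\ee
Its equations are equivalent to $K(f)=0$ and $F_\h(A-f)=0$. On Minkowski space its
classes are therefore in exact correspondence with the NASD solutions, for every
value of $m$, and the energy-momentum tensors agree.

No derivative of $f$ occurs in (\ref{master}), so $f$ can be eliminated
algebraically near the vacuum. For abelian $\h$ this is a Legendre transform. For
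$[\,,]_\h=-[\,,]_\g$ the action is quadratic in $f$, and one obtains the
Freedman-Townsend form
\be
-CS_\h[A]-\frac12\int\big\la(m*{}-{\rm ad}^\h_A)^{-1}F_\h,\,F_\h\big\ra .
\ee
Constructions of these two kinds go back to \cite{KLRvN,AINRW,McK,ALR}. What
Theorem 2 adds is that the family (\ref{master}) is complete. For $G=SU(2)$ it
consists of the brackets $[\,,]_\h=\lambda[\,,]_\g$ with $\lambda$ real. In general
$\h$ is any Lie algebra of dimension $n$ with a positive invariant product, and it
need not be related to $\g$.

Finally we comment on the hypotheses. Theorem 1(b) needs the action principle. The
Yang-Mills covariant equation
\be\label{third}
D\tilde F+\frac1{2m}[\tilde F,\tilde F]+m*\tilde F=0
\ee
says that the connection $A+\tilde F/m$ is flat. In the gauge where this
connection vanishes the equation becomes $K(A)=0$, and only constant gauge
transformations remain. So the classes of (\ref{third}) are exactly the $G$-orbits
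of NASD solutions.

Equation (\ref{third}) is the third way equation of \cite{AST} with its two mass
parameters equal, the case for which that paper reports no known action. An action
is supplied by the model of \cite{ALR,Kh},
\[
CS[A]+\int\frac m2\la A-B,*(A-B)\ra+\la\Lambda,F(B)\ra .
\]
Its equations give $F(B)=0$ and $B=A+\tilde F/m$, which together are
(\ref{third}). They also give $D_B\Lambda=m*(A-B)$, which is integrable by the
Bianchi identity and fixes $\Lambda$ up to the gauge symmetry
$\delta\Lambda=D_B\xi$. The gauge group here is the noncompact $G\ltimes\g$. So
the restriction on the gauge group in Theorem 1(b) cannot simply be dropped
either.

Our results are classical. Theorem 1 concerns exact solutions on Minkowski space,
and Theorem 2 concerns formal power series in the fields. Neither excludes an
equivalence that holds only in an infrared limit. Within this scope they settle
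the question raised in \cite{RW}. Duality with NASD is compatible with a
nonabelian gauge algebra, as (\ref{gauge}) shows. It is incompatible with a
charged field strength, and the Yang-Mills transformation law always produces one.

\begin{thebibliography}{99}

\bibitem{TPvN} P. K. Townsend, K. Pilch and P. van Nieuwenhuizen,
Phys. Lett. B {\bf 136} (1984) 38.

\bibitem{DJ} S. Deser and R. Jackiw, Phys. Lett. B {\bf 139} (1984) 371.

\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton,
Ann. Phys. {\bf 140} (1982) 372.

\bibitem{RW} D. C. Rodrigues and C. Wotzasek, {\it Conflict between symmetries: a
classical example}, hep-th/0305141.

\bibitem{FS} E. Fradkin and F. A. Schaposnik, Phys. Lett. B {\bf 338} (1994) 253.

\bibitem{BFMS} N. Brali\'c, E. Fradkin, V. Manias and F. A. Schaposnik,
Nucl. Phys. B {\bf 446} (1995) 144.

\bibitem{BBG} N. Banerjee, R. Banerjee and S. Ghosh,
Nucl. Phys. B {\bf 527} (1998) 402.

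\bibitem{IW} A. Ilha and C. Wotzasek, Nucl. Phys. B {\bf 604} (2001) 426,
hep-th/0104115.

\bibitem{BC} M. Botta Cantcheff, hep-th/0110211.

\bibitem{KLRvN} A. Karlhede, U. Lindstr\"om, M. Ro\v cek and P. van Nieuwenhuizen,
Phys. Lett. B {\bf 186} (1987) 96.

\bibitem{AINRW} M. A. Anacleto, A. Ilha, J. R. S. Nascimento, R. F. Ribeiro and
C. Wotzasek, Phys. Lett. B {\bf 504} (2001) 268; A. Ilha and C. Wotzasek,
hep-th/0106199.

\bibitem{McK} D. G. C. McKeon, Int. J. Mod. Phys. A {\bf 7} (1992) 2005.

\bibitem{ALR} P. J. Arias, L. Leal and A. Restuccia,
Phys. Lett. B {\bf 367} (1996) 170.

\bibitem{Kh} A. Khoudeir, {\it Non-abelian self-duality from self-interaction},
hep-th/0103245.

\bibitem{Anco} S. C. Anco, J. Math. Phys. {\bf 38} (1997) 3399, math-ph/0209050;
{\it Gauge theory deformations and novel Yang-Mills Chern-Simons field theories
with torsion}, math-ph/0407026.

\bibitem{AST} A. S. Arvanitakis, A. Sevrin and P. K. Townsend, {\it Yang-Mills as
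massive Chern-Simons theory: a third way to three-dimensional gauge theories},
arXiv:1501.07548.

\bibitem{Arm} A. Armoni, {\it S-dual of Maxwell Chern-Simons theory},
arXiv:2212.00513.

\bibitem{Super} {\it A master superspace action for 3D S-duality},
arXiv:2512.11563.

\bibitem{BH} G. Barnich and M. Henneaux, Phys. Lett. B {\bf 311} (1993) 123,
hep-th/9304057.

\bibitem{FM} P. Forg\'acs and N. S. Manton,
Commun. Math. Phys. {\bf 72} (1980) 15. For constant solutions of the Yang-Mills
equations see R. Schimming, Arch. Math. (Brno) {\bf 24} (1988) 65.

\bibitem{Lemes} V. E. R. Lemes {\it et al.}, {\it A simple remark on three
dimensional gauge theories}, hep-th/9708098.

\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux,
Phys. Rep. {\bf 338} (2000) 439, hep-th/0002245.

\bibitem{Eis} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic
Geometry} (Springer, 1995).

\end{thebibliography}

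\end{document}
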